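\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\xx}{\mathbf{x}}
\allowdisplaybreaks

\title{\bf Exact Proportional Shares and the Core in Temporal Voting:\\ Polynomial-Time Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A temporal election selects one candidate per round on the basis of approval ballots that may change over time. A natural measure of a group's entitlement is its share of the electorate times the best average satisfaction it could obtain. Teh (2026) showed that some outcome gives a member of every group the integer part of this entitlement. His polynomial-time guarantee, FJR+, can fall one unit short, and he asked whether the exact requirement can be met efficiently. We show that it can. For $n$ voters, $m$ candidates, and $\ell$ rounds, our rule runs in $O(n^2m\ell^4\log(\ell+1))$ time, which also improves the known bound for FJR+ by a factor of $\ell$. The main idea is to revise the same round twice. In the critical case, the second revision changes the Proportional Approval Voting score by a fraction with a small denominator, so an approximate tie must be an exact one. We then prove that an outcome which meets the exact requirement and also lies in the temporal core can be computed in polynomial time. This outcome guarantees each group's entitlement on weighted average as well, with a loss of less than one unit. Both rules are deterministic and apply to all temporal elections.
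\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that a community centre is drawing up its programme for the coming season, with one event per week. The available events differ from week to week, and the members report which ones they would attend. If a third of the members could design a season in which they attend twelve events on average, they may reasonably complain about a programme in which none of them attends four. They may also complain if, given any third of the weeks, they could arrange events that each of them prefers to the whole announced programme. The organizers would like to rule out both complaints, for all groups at once, without examining exponentially many programmes.

\emph{Temporal voting} is the standard model for such problems. One candidate is chosen in each round, and a voter's satisfaction counts the rounds in which she approves the choice. All ballots are known in advance. The second complaint is a violation of the temporal \emph{core} of \citet{phillips2026}. The first is a violation of the requirement, proposed by \citet{teh2026temporal}, that every group $S$ among the $n$ voters contain a member whose satisfaction is at least
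\[
\left\lfloor\frac{|S|}{n}\cdot\bigl(\text{best average satisfaction attainable by }S\bigr)\right\rfloor .
\]
We call this requirement \emph{exact FJR+}. Each of the two axioms implies full justified representation (FJR).

\citet{teh2026temporal} proves that exact FJR+ is always satisfiable and easy to verify. His main theorem gives a polynomial-time rule for a relaxation, FJR+, which may lose one unit when the expression inside the floor is an integer. He leaves the computation of exact FJR+ open. The lost unit can be a group's entire entitlement. It is also the point at which the usual method fails. Local search for Proportional Approval Voting (PAV) is fast because it ignores very small improvements, but at an integer entitlement, the changes proposed by an underrepresented group may have average gain zero. The same difficulty arises for the core. This leads to our question: \emph{Can the exact guarantees be attained in polynomial time?}

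We show that they can, and that a single outcome attains both.

\subsection{Our Contributions}
Our results hold for arbitrary approval ballots, including empty ones.
\begin{itemize}
\item \textbf{Exact FJR+ in polynomial time.}
We compute an exact FJR+ outcome in $O(n^2m\ell^4\log(\ell+1))$ time for $n$ voters, $m$ candidates, and $\ell$ rounds (Theorem~\ref{thm:exact}). This answers the question of \citet[Section~5.3]{teh2026temporal}. It strengthens both the guarantee and the running time of his Theorem~5.2, which computes FJR+ in $O(n^2m\ell^5\log(\ell+1))$ time.

\item \textbf{The core together with exact FJR+.}
A second polynomial-time rule finds an outcome that satisfies exact FJR+ and lies in the core (Theorem~\ref{thm:core}). Neither the size of a blocking group nor its required improvement is relaxed. The two axioms are logically independent (Example~\ref{ex:independent}).

\item \textbf{Representation on average.}
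Exact FJR+ concerns the most satisfied member of a group. Under the second rule, a weighted average of the members' satisfactions exceeds the group's entitlement minus one. Each member is weighted by her satisfaction in the outcome on which the group bases its claim.
\end{itemize}

\subsection{Related Work}
Following the work of \citet{lackner2020} on perpetual voting, justified representation axioms were adapted to temporal elections by \citet{bulteau2021} and \citet{chandak2026}. \citet{phillips2026} defined temporal FJR, extended justified representation+ (EJR+), and the core. They computed EJR+ in polynomial time, but gave no efficient rule for the other two axioms.

The closest work is that of \citet{teh2026temporal}, whose FJR+ rule is, to our knowledge, the best previous polynomial-time result in this line. We take three ideas from that paper: testing only the groups defined by satisfaction thresholds, decomposing the gains proposed by such a group into nonnegative terms, and perturbing the PAV score against the minimum satisfaction. The underlying analysis of PAV and its local search goes back to \citet{aziz2017,aziz2018}. What we add is the second revision of a round and an analysis of blocking groups at approximate local optima.

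With static preferences, temporal voting is approval-based apportionment, where local search PAV finds a core outcome \citep{brill2024}; see also \citet{golz2026}. We evaluate a blocking group's proposal as in that argument, but the slack on which it relies disappears when ballots vary between rounds. For public decisions and matroid constraints, \citet{fain2018} use local search to obtain an additive approximation to a differently defined core. In multiwinner voting, \citet{becker2026} recently proved that a core committee always exists and can be computed in polynomial time. Their theorem does not supply a temporal outcome, which must use every round exactly once.

\section{Preliminaries}
\label{sec:preliminaries}

Write $[k]=\{1,\ldots,k\}$. A \emph{temporal election} has a set $C$ of $m$ candidates, a set $N=[n]$ of voters, and $\ell$ rounds, where $m,n,\ell\geq1$. We describe the ballots by the sets $N_r(c)\subseteq N$ of voters who approve $c$ in round $r$. An \emph{outcome} is a vector $\oo\in C^\ell$. For $R\subseteq[\ell]$ and $\xx\in C^R$, let $\sat_i(\xx)=|\{r\in R:i\in N_r(x_r)\}|$. A \emph{group} is a nonempty set of voters. For $S\subseteq N$, put
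\[
h_r(S)=\max_{c\in C}|N_r(c)\cap S|,
\qquad
h(S)=\sum_{r=1}^{\ell}h_r(S)=\max_{\xx\in C^\ell}\sum_{i\in S}\sat_i(\xx).
\]
We use the core of \citet{phillips2026}. A group names a set of rounds, and must be able to improve on every subset of proportional size.

\begin{definition}[Core]
A group $S$ and a set $T\subseteq[\ell]$ \emph{block} an outcome $\oo$ if, for every $R\subseteq T$ with $|R|=\lfloor|T||S|/n\rfloor$, there is $\xx\in C^R$ with $\sat_i(\xx)>\sat_i(\oo)$ for all $i\in S$. An outcome lies in the \emph{core} if no pair $(S,T)$ blocks it.
\end{definition}

Let $H_j=\sum_{k=1}^j1/k$, with $H_0=0$. The \emph{PAV score} is $\Phi(\oo)=\sum_{i\in N}H_{\sat_i(\oo)}$, and $\lambda(\oo)=\min_{i\in N}\sat_i(\oo)$ is the minimum satisfaction. The \emph{replacement} $\oo^{r\leftarrow c}$ selects $c$ in round $r$ and agrees with $\oo$ elsewhere.

When an outcome $\oo$ is fixed, we write $u_i=\sat_i(\oo)$, $\lambda=\lambda(\oo)$, and $W_r=N_r(o_r)$, and we let $z$ be the number of voters with $u_i=0$. Let $b_{i,r}\in\{0,\ldots,\ell-1\}$ be the satisfaction of voter $i$ from the rounds other than $r$. The \emph{value} of a candidate $c$ in round $r$ and the \emph{price} of round $r$ are
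\[
v_r(c)=\sum_{i\in N_r(c)}\frac{1}{b_{i,r}+1},
\qquad
p_r=v_r(o_r)=\sum_{i\in W_r}\frac1{u_i}.
\]
A voter with $u_i>0$ adds $1/u_i$ to exactly $u_i$ prices, so
\begin{equation}
\Phi(\oo^{r\leftarrow c})-\Phi(\oo)=v_r(c)-p_r,
\qquad
\sum_{r=1}^{\ell}p_r=n-z.
\label{eq:prices}
\end{equation}

Next, let $\lambda_r=\min_i b_{i,r}$, and let $X_r=\{i:b_{i,r}=\lambda_r\}$ be the set of voters who are worst off without round $r$. A candidate $c$ is \emph{lifting} in round $r$ if $X_r\subseteq N_r(c)$. Then
\begin{equation}
\lambda(\oo^{r\leftarrow c})=
\begin{cases}
\lambda_r+1&\text{if $c$ is lifting in round $r$,}\\
\lambda_r&\text{otherwise.}
\end{cases}
\label{eq:lifting}
\end{equation}
We always have $\lambda_r\leq\lambda$. Moreover, $\lambda_r=\lambda-1$ in at least $\lambda$ rounds, namely those in which a fixed least satisfied voter approves $o_r$.

We will repeatedly use the fact that $b_{i,r}$, $v_r$, $\lambda_r$, and $X_r$ do not depend on $o_r$. In particular, \emph{a replacement in round $r$ changes neither the values nor the lifting candidates of that round}.

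Running times count arithmetic operations at unit cost. All numbers involved are rationals of polynomial bit length.

\section{Exact Full Justified Representation+}
\label{sec:axiom}

The following is requirement~(2) of \citet{teh2026temporal}.

\begin{definition}[Exact FJR+]
An outcome $\oo$ satisfies \emph{exact FJR+} if every group $S$ contains a voter $i$ with $\sat_i(\oo)\geq\lfloor h(S)/n\rfloor$.
\end{definition}

Thus a total of $h(S)\geq n\beta$ earns some member satisfaction $\beta$. No smaller total suffices in all elections. If $n\geq2$ voters each approve only a personal candidate in $n\beta-1$ rounds, then $h(\{i\})=n\beta-1$ for all $i$, yet some voter must remain below $\beta$.

\subsection{Relation to FJR+ and the Core}

FJR+ makes the same demand with one exception. If $h(S)=n\beta$, $S\neq N$, and the positive numbers $h_r(S)$ are not all equal, it asks only for satisfaction $\beta-1$. Hence exact FJR+ implies FJR+, which in turn implies FJR and EJR+ \citep[Theorem~3.2]{teh2026temporal}. Adding the core to FJR+ does not remove the exception.

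\begin{example}
\label{ex:independent}
There are two rounds and three voters, whose only approved candidates in the two rounds are $(a,a)$, $(a,b)$, and $(c,c)$. The outcome $(c,c)$ gives nothing to $S=\{1,2\}$, although $h(S)=2+1=n$. It therefore violates exact FJR+. It satisfies FJR+, because $S$ falls under the exception, a singleton has $h=2<n$, and voter~3 is fully satisfied. It also lies in the core. A singleton is entitled to no round, while $S$ is entitled to one only if it names both, and it cannot satisfy both members in round~2.

Conversely, take two voters, three rounds, and candidates $a,b$. Voter~1 approves $a$ in round~1, voter~2 approves $a$ in all rounds, and there are no other approvals. The outcome $(b,a,a)$ gives satisfactions $(0,2)$. It satisfies exact FJR+, since $h(\{1\})=1$, $h(\{2\})=3$, and $h(N)=4$. However, $(N,[3])$ blocks it through $(a,a,a)$.
\end{example}

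\subsection{Violated Levels}

For $\beta\in[\ell]$, let $U_\beta=\{i:u_i<\beta\}$, and call the level $\beta$ \emph{violated} if $h(U_\beta)\geq n\beta$. Since $h$ is monotone, an outcome satisfies exact FJR+ if and only if it has no violated level \citep{teh2026temporal}.

Given a violated level $\beta$, write $U=U_\beta$. This set is nonempty, so $\beta>\lambda$. In each round, choose a \emph{comparison candidate} $c_r$ approved by $h_r(U)$ members of $U$, and let $V_r=N_r(c_r)$. For $i\in V_r$, define
\[
e_{i,r}=
\begin{cases}
1/(b_{i,r}+1)-1/\beta&\text{if }i\in U,\\
1/(b_{i,r}+1)&\text{if }i\notin U.
\end{cases}
\]
These numbers are nonnegative, because $b_{i,r}+1\leq\beta$ for $i\in U$. More precisely,
\begin{equation}
e_{i,r}\geq\frac1\ell\ \text{ if }i\notin U,
\qquad
e_{i,r}\geq\frac1{k\ell}\ \text{ if }i\in U\text{ and }b_{i,r}+1=k<\beta.
\label{eq:excess}
\end{equation}
By construction,
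\begin{equation}
v_r(c_r)=\frac{h_r(U)}{\beta}+\sum_{i\in V_r}e_{i,r}\geq\frac{h_r(U)}{\beta}.
\label{eq:value}
\end{equation}
Together with \eqref{eq:prices}, this expresses the total gain of the $\ell$ comparison replacements as a sum of nonnegative terms, as in \citet[Lemma~5.3]{teh2026temporal}:
\begin{equation}
\Sigma:=\sum_{r=1}^{\ell}\bigl(v_r(c_r)-p_r\bigr)
=\frac{h(U)-n\beta}{\beta}+z+\sum_{r=1}^{\ell}\sum_{i\in V_r}e_{i,r}.
\label{eq:surplus}
\end{equation}

\section{Polynomial-Time Computation of Exact FJR+}
\label{sec:exact}

When $\Sigma=0$, the PAV score alone does not guarantee progress. Following \citet{teh2026temporal}, we then reward a decrease in the minimum satisfaction. This works unless some comparison candidate is lifting, and the exception in FJR+ allows his proof to avoid that case.

To handle it, we select the lifting candidate anyway and examine the new outcome. In the critical case, all approvers of this candidate have the same satisfaction, so the new price of its round is a fraction with denominator at most $\ell$. If the new outcome has a violated level but no sizeable improvement, then its comparison candidate for the same round is not lifting, and is worth almost as much as that price. The small denominators let us drop the word ``almost''. Selecting this second candidate keeps the gain in $\Phi$ and undoes the rise in the minimum.

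Formally, define
\[
\Psi(\oo)=\Phi(\oo)-\delta H_{\lambda(\oo)},
\qquad
\delta=\frac1{2\ell^2}.
\]
The choice of a violated level and all ties below may be resolved arbitrarily.

\begin{center}
\begin{minipage}{0.92\linewidth}
\hrule
\vspace{6pt}
\textbf{Two-step rule}
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item Let $\oo$ be any outcome.
\item If $\oo$ has no violated level, return it. Otherwise, compute comparison candidates $c_1,\ldots,c_\ell$. Choose a round $r$ maximizing $v_r(c_r)-p_r-\delta H_{\lambda_r}$, and set $\oo'=\oo^{r\leftarrow c_r}$.
\item If $\oo'$ has no violated level, return it. Otherwise, compute comparison candidates $c'_1,\ldots,c'_\ell$ for $\oo'$. Among $\oo'$ and the $\ell$ outcomes $(\oo')^{s\leftarrow c'_s}$, let the new $\oo$ be one maximizing $\Psi$, and go to Step~2.
\end{enumerate}
\vspace{2pt}
\hrule
\end{minipage}
\end{center}

\begin{theorem}
\label{thm:exact}
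The two-step rule returns an exact FJR+ outcome after at most $2n\ell^3H_\ell$ complete iterations. It can be implemented in $O(n^2m\ell^4\log(\ell+1))$ time.
\end{theorem}

\subsection{The Rule Makes Progress}

\begin{lemma}
\label{lem:progress}
Every complete iteration of Steps~2 and~3 increases $\Psi$ by at least $\delta/\ell$.
\end{lemma}

\begin{proof}
For each round $s$, let $D_s=v_s(c_s)-p_s+\delta(H_\lambda-H_{\lambda_s})$. The round $r$ chosen in Step~2 maximizes this quantity. If $\lambda\geq1$, then $H_\lambda-H_{\lambda_s}=1/\lambda$ in at least $\lambda$ rounds, so $\sum_sD_s\geq\Sigma+\delta$. If $\lambda=0$, then $\sum_sD_s=\Sigma\geq z\geq1$. In both cases,
\begin{equation}
D_r\geq\frac{\max\{\Sigma,\delta\}}{\ell}.
\label{eq:best-round}
\end{equation}
Put $k=\lambda_r+1\in[\ell]$. By \eqref{eq:prices} and \eqref{eq:lifting}, every candidate $c$ satisfies
\begin{equation}
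\Psi(\oo^{r\leftarrow c})-\Psi(\oo)=D_r+v_r(c)-v_r(c_r)-
\begin{cases}
\delta/k&\text{if $c$ is lifting in round $r$,}\\
0&\text{otherwise.}
\end{cases}
\label{eq:psi-change}
\end{equation}
It suffices to find one outcome considered in Step~3 whose score is at least $\Psi(\oo)+\delta/\ell$. We distinguish three cases.

\emph{The candidate $c_r$ is not lifting.}
Then $\Psi(\oo')-\Psi(\oo)=D_r\geq\delta/\ell$.

\emph{The candidate $c_r$ is lifting and $V_r\neq X_r$.}
Choose $i\in X_r$ and $j\in V_r\setminus X_r$. If $\beta>k$, then $u_i\leq b_{i,r}+1=k<\beta$, so $i\in U$ and $e_{i,r}\geq1/(k\ell)$ by \eqref{eq:excess}. If $\beta\leq k$, then $u_j\geq b_{j,r}\geq k\geq\beta$, so $j\notin U$ and $e_{j,r}\geq1/\ell$. Either way, $\Sigma\geq1/(k\ell)$, and \eqref{eq:best-round} gives $D_r\geq1/(k\ell^2)=2\delta/k$. Hence
\[
\Psi(\oo')-\Psi(\oo)=D_r-\frac{\delta}{k}\geq\frac{\delta}{k}\geq\frac{\delta}{\ell}.
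\]

\emph{The candidate $c_r$ is lifting and $V_r=X_r$.}
We mark quantities at $\oo'$ with a prime. Every voter in $X_r$ has satisfaction $k=\lambda(\oo')$ there. Consequently, $p'_r=v_r(c_r)=|X_r|/k$, the violated level $\beta'$ exceeds $k$, and $X_r\subseteq U'$. Write $G'_s=v'_s(c'_s)-p'_s$.

Suppose first that $G'_s\geq2\delta/k$ for some $s$. The replacement in round $s$ raises the minimum to at most $k+1$, so
\[
\Psi\bigl((\oo')^{s\leftarrow c'_s}\bigr)-\Psi(\oo)
\geq\Bigl(D_r-\frac\delta k\Bigr)+\Bigl(\frac{2\delta}{k}-\frac{\delta}{k+1}\Bigr)
\geq D_r\geq\frac\delta\ell.
\]

Otherwise, $G'_s<1/(k\ell^2)$ for all $s$, and so $\Sigma'<1/(k\ell)$. A voter of $X_r$ approving $c'_r$ would contribute at least $1/(k\ell)$ to $\Sigma'$ by \eqref{eq:excess}. Thus $c'_r$ is not lifting. Furthermore, $\sum_sh_s(U')/\beta'\geq n\geq\sum_sp'_s$. Rearranging and applying \eqref{eq:value} at $\oo'$ gives
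\[
\frac{|X_r|}{k}-\frac{h_r(U')}{\beta'}
\leq\sum_{s\neq r}\Bigl(\frac{h_s(U')}{\beta'}-p'_s\Bigr)
\leq\sum_{s\neq r}G'_s
<\frac1{k\ell}\leq\frac1{k\beta'}.
\]
The left-hand side is an integer multiple of $1/(k\beta')$, so it is at most zero. Therefore
\[
v_r(c'_r)=v'_r(c'_r)\geq\frac{h_r(U')}{\beta'}\geq\frac{|X_r|}{k}=v_r(c_r).
\]
By \eqref{eq:psi-change}, the outcome $(\oo')^{r\leftarrow c'_r}=\oo^{r\leftarrow c'_r}$ improves on $\Psi(\oo)$ by at least $D_r\geq\delta/\ell$.
\end{proof}

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
A returned outcome has no violated level, so it satisfies exact FJR+. Since $H_{\lambda(\oo)}\leq\Phi(\oo)\leq nH_\ell$, the score $\Psi$ lies in $[0,nH_\ell]$. Lemma~\ref{lem:progress} therefore bounds the number of complete iterations by $nH_\ell\cdot\ell/\delta=2n\ell^3H_\ell$.

To find a violated level, bucket-sort the voters by satisfaction and insert them into a set $U$ in increasing order. Maintain the counts $|N_r(c)\cap U|$, a maximizing candidate for each round, and the total $h(U)$. This takes $O(m\ell)$ time per voter, and each level $\beta$ is tested in constant time when $U=U_\beta$. Each of the $O(\ell)$ replacements in an iteration can be evaluated in $O(n)$ time. An iteration thus takes $O(nm\ell)$ time.
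\end{proof}

The proof makes little use of the rounds, and it extends to elections whose feasible outcomes are the bases of a matroid of rank $\ell$, given by an independence oracle. Define $h(S)$ as the largest total satisfaction of $S$ from a basis, which the greedy algorithm computes. By the exchange theorem of \citet{brualdi1969}, for a current basis $\{o_1,\ldots,o_\ell\}$, any other basis can be listed as $c_1,\ldots,c_\ell$ so that replacing any single $o_r$ by $c_r$ gives a basis. Such a list can be found by bipartite matching. Apply this to a basis attaining $h(U)$, and read $h_r(U)$ as the number of approvers of $c_r$ in $U$. Then \eqref{eq:surplus} and Lemma~\ref{lem:progress} hold unchanged, and the rule remains polynomial.

\section{Polynomial-Time Computation of the Core}
\label{sec:core}

We now add the core. Unlike the two-step rule, our second rule never searches for a complaining group. It relies instead on the structure that a blocking pair imposes on an approximate local optimum.

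We first delete every round in which nobody approves any candidate, and make an arbitrary choice in it. Satisfactions and the totals $h(S)$ are unaffected, and no blocking pair is lost. Indeed, suppose that $(S,T)$ blocks, that $q=\lfloor|T||S|/n\rfloor$, and that $T$ consists of $d$ deleted rounds and a set $T'$ of remaining rounds. Then $q>d$, and $S$ can improve on any $q-d$ rounds of $T'$. Since $\lfloor|T'||S|/n\rfloor\geq q-d$, the pair $(S,T')$ blocks as well. If no round remains, there is nothing to prove. From now on, every round contains an approval.

Call an outcome \emph{$\alpha$-stable} if no change in at most two rounds increases $\Phi$ by more than $\alpha$. Call it \emph{flat} if $|p_r-n/\ell|<1/(4\ell^3)$ in every round. Set
\[
\eta=\frac1{16\ell^5},
\qquad
\gamma=\frac{\eta}{4\ell^2},
\qquad
\varepsilon=\frac{\gamma}{2\ell^3},
\qquad
\Theta(\oo)=\Phi(\oo)+\frac{\gamma}{\lambda(\oo)+1}.
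\]
An outcome is \emph{certified} if it is $\eta$-stable, is not flat, and has no violated level.

\begin{center}
\begin{minipage}{0.92\linewidth}
\hrule
\vspace{6pt}
\textbf{Core rule}
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item Let $\oo$ be any outcome.
\item As long as some change in at most three rounds increases $\Theta$ by at least $\varepsilon$, apply it to $\oo$.
\item If some replacement $\oo^{r\leftarrow c}$ is certified, return it. Otherwise, return $\oo$.
\end{enumerate}
\vspace{2pt}
\hrule
\end{minipage}
\end{center}

\begin{theorem}
\label{thm:core}
The core rule runs in $O(n^2m^3\ell^{13}\log(\ell+1))$ time. Its output $\oo^*$ lies in the core and satisfies exact FJR+. Moreover, for every group $S$ and outcome $\xx$ with $w=\sum_{i\in S}\sat_i(\xx)>0$,
\begin{equation}
\sum_{i\in S}\frac{\sat_i(\xx)}{w}\,\sat_i(\oo^*)>\frac wn-1.
\label{eq:average}
\end{equation}
\end{theorem}

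The proof proceeds as follows. A stable outcome that is blocked must be flat, so certified outcomes lie in the core. On the other hand, in many rounds the blocking group proposes a replacement that is not flat. If none of these replacements is certified, each has a violated level. As in Section~\ref{sec:exact}, revising the same round again then produces a candidate that is not lifting and whose value is known exactly. These candidates, combined with one proposal of the blocking group, yield an improvement in $\Theta$.

\subsection{Stable Outcomes with a Violated Level}

\begin{lemma}
\label{lem:violated}
Let $\oo$ be $\alpha$-stable, where $0<\alpha\leq\eta$, and let $\beta$ be a violated level with comparison candidates $c_1,\ldots,c_\ell$. Then $z=0$ and $\sum_rv_r(c_r)=n$. In every round $r$:
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item $v_r(c_r)$ is an integer multiple of $1/\beta$, and $|v_r(c_r)-p_r|\leq\ell\alpha$;
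\item no voter approves both $c_r$ and $o_r$;
\item if $c_r$ is lifting, then $v_r(c_r)\geq n/\ell+1/\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term on the right of \eqref{eq:surplus} is zero or at least $1/\ell^2$, while stability gives $\Sigma\leq\ell\alpha<1/\ell^2$. Hence all terms vanish. It follows that $z=0$, $h(U)=n\beta$, and $v_r(c_r)=h_r(U)/\beta$. The gains $v_r(c_r)-p_r$ sum to zero and are each at most $\alpha$, which proves~(i). Since $e_{i,r}=0$, every $i\in V_r$ has $u_i\leq\beta-1=b_{i,r}$, and so does not approve $o_r$. This proves~(ii).

If $c_r$ is lifting, then $X_r\subseteq V_r$ gives $\lambda_r=\beta-1$. Every $i\in U$ has $b_{i,r}\leq\beta-1$, so $U\subseteq X_r\subseteq V_r$ and $v_r(c_r)=|U|/\beta$. Because $z=0$, some member of $U$ approves some $o_s$. By~(ii), she does not approve $c_s$, so $h_s(U)<|U|$. Hence $n\beta=h(U)\leq\ell|U|-1$, and dividing by $\beta\ell$ proves~(iii).
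\end{proof}

\subsection{Stable Outcomes with a Blocking Pair}

Throughout this subsection, $\oo$ is $\alpha$-stable with $0<\alpha\leq\eta$, and $(S,T)$ blocks $\oo$. Let $q=\lfloor|T||S|/n\rfloor$, which must be positive. For each $q$-element set $R\subseteq T$, fix a \emph{proposal} $\xx^R\in C^R$ that gives every $i\in S$ satisfaction at least $u_i+1$.

\begin{lemma}
\label{lem:blocked}
We have $z=0$, $T=[\ell]$, $|S|=qn/\ell$, and $q<\ell$. Every round satisfies $|p_r-n/\ell|\leq\ell^2\alpha$, so $\oo$ is flat. For every proposal $\xx^R$:
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item $\sum_{r\in R}v_r(x^R_r)=|S|$, and $|v_r(x^R_r)-p_r|\leq\ell^2\alpha$ for all $r\in R$;
\item $\sat_i(\xx^R)$ equals $u_i+1$ for $i\in S$ and zero for $i\notin S$, and no voter approves both $x^R_r$ and $o_r$ in any round $r\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e(R)=\sum_{r\in R}v_r(x^R_r)-|S|$. A voter $i\in S$ approves at least $u_i+1$ of the proposed candidates. She adds $1/(u_i+1)$ to the value of each, or $1/u_i$ if she also approves the current choice in that round. Her total contribution is therefore at least one. Each approval from outside $S$ adds at least $1/\ell$. It follows that $e(R)=0$ if (ii) holds, and $e(R)\geq1/\ell^2$ otherwise. Stability gives
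\begin{equation}
|S|+e(R)\leq\sum_{r\in R}p_r+q\alpha.
\label{eq:proposal}
\end{equation}

\emph{The group names all rounds and has an integer share.}
Average \eqref{eq:proposal} over all $R$, multiply by $|T|/q$, and use \eqref{eq:prices}. This yields
\[
\Bigl(\frac{|T||S|}{q}-n\Bigr)+z+\sum_{r\notin T}p_r\leq\ell\alpha.
\]
The first term is a nonnegative integer multiple of $1/q$. Every round has a candidate of value at least $1/\ell$, so stability gives $p_r\geq1/\ell-\alpha>\ell\alpha$. Hence $T=[\ell]$, $z=0$, and $|S|=qn/\ell$. The deviations $d_r=p_r-n/\ell$ thus sum to zero, and \eqref{eq:proposal} becomes
\begin{equation}
0\leq e(R)\leq\sum_{r\in R}d_r+q\alpha.
\label{eq:deviations}
\end{equation}

\emph{The group is not the whole electorate.}
Suppose that $q=\ell$, so that $S=N$. Then $e([\ell])\leq\ell\alpha<1/\ell^2$, and the only proposal $\xx$ satisfies~(ii). The gains $v_r(x_r)-p_r$ sum to zero. A voter with satisfaction $u\geq1$ gains a unit from $u+1$ of the replacements $\oo^{r\leftarrow x_r}$ and loses a unit from $u$ others. In particular, $u+2\leq2u+1\leq\ell$.

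Now apply two of these replacements together, and subtract their separate effects from their joint effect on this voter's score. The difference is $-1/((u+1)(u+2))$ for two gains, $-1/(u(u-1))$ for two losses, $1/(u(u+1))$ for a gain and a loss, and zero otherwise. Summed over all unordered pairs of rounds, it is at least
\[
-\frac{u}{2(u+2)}-\frac12+1=\frac1{u+2}\geq\frac1\ell,
\]
where the term $-1/2$ is needed only if $u\geq2$. The separate effects sum to zero over all voters and pairs. Hence some pair of replacements increases $\Phi$ by at least $1/\ell^3>\alpha$, contradicting stability.

\emph{Prices and proposals.}
We now have $q<\ell$. Fix a round $s$, and average \eqref{eq:deviations} over the sets $R$ that avoid $s$. This gives $0\leq-qd_s/(\ell-1)+q\alpha$, that is, $d_s\leq(\ell-1)\alpha$. Since the deviations sum to zero, $|d_s|\leq\ell^2\alpha\leq1/(16\ell^3)$.

Returning to \eqref{eq:deviations}, we obtain $e(R)\leq q\ell\alpha<1/\ell^2$. Thus $e(R)=0$, and (ii) holds. Finally, the $q$ gains $v_r(x^R_r)-p_r$ are each at most $\alpha$ and have sum $-\sum_{r\in R}d_r\geq-q(\ell-1)\alpha$. Each is therefore at least $-q\ell\alpha$, which completes~(i).
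\end{proof}

The next lemma uses the fact that the group has a proposal for \emph{every} set of $q$ rounds. Comparing proposals that include a given round with proposals that omit it shows that they cannot all preserve its price.

\begin{lemma}
\label{lem:not-flat}
There are at least $\ell-q$ rounds $r$ such that, for some proposal $\xx^R$ with $r\in R$, the outcome $\oo^{r\leftarrow x^R_r}$ is not flat.
\end{lemma}

\begin{proof}
Since $z=0$, there is a round $s$ with $W_s\cap S\neq\varnothing$. Define
\[
\sigma=\sum_{i\in W_s\cap S}\frac1{u_i}\geq\frac1\ell,
\qquad
B_r=\sum_{i\in W_r\cap W_s}\frac1{u_i(u_i-1)}\quad(r\neq s).
\]
Each $B_r$ is zero or at least $1/\ell^2$. By Lemma~\ref{lem:blocked}(ii), replacing $o_r$ with $x^R_r$ for $r\in R\setminus\{s\}$ takes one unit from every voter in $W_r$ and gives one to every voter in $N_r(x^R_r)$. It therefore changes the price of round $s$ by
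\[
B_r-\sum_{i\in N_r(x^R_r)\cap W_s}\frac1{u_i(u_i+1)}.
\]
Let $\Delta(R)$ be the sum of these changes over $r\in R\setminus\{s\}$. Each voter in $W_s\cap S$ approves exactly $u_i+1$ proposed candidates, none of them in round $s$, and voters outside $S$ approve none. Thus, whether or not $s\in R$,
\[
\Delta(R)=\sum_{r\in R\setminus\{s\}}B_r-\sigma.
\]

Let $Q$ be any set of $q$ rounds other than $s$. If $B_r=0$ throughout $Q$, then $|\Delta(Q)|=\sigma\geq1/\ell$. Otherwise, some $t\in Q$ satisfies
\[
\Delta(Q)-\Delta\bigl((Q\setminus\{t\})\cup\{s\}\bigr)=B_t\geq\frac1{\ell^2}.
\]
In both cases, some $q$-element set $R\subseteq Q\cup\{s\}$ has $|\Delta(R)|\geq1/(2\ell^2)$. One of its replacements, in a round of $Q$, therefore changes the price of round $s$ by at least $1/(2\ell^3)$ in absolute value. As $|p_s-n/\ell|\leq1/(16\ell^3)$, the resulting outcome is not flat.

Since $Q$ was arbitrary, at most $q-1$ of the $\ell-1$ rounds other than $s$ lack the stated property.
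\end{proof}

\subsection{The Rule Satisfies Both Axioms}

\begin{proof}[Proof of the core and exact FJR+ guarantees in Theorem~\ref{thm:core}]
A certified outcome satisfies exact FJR+ by definition, and it lies in the core by Lemma~\ref{lem:blocked}. Let $\oo$ be the outcome at the end of Step~2, and assume that none of its replacements is certified. We show that $\oo$ itself satisfies both axioms.

The difference $\Theta-\Phi$ lies in $[0,\gamma]$, so no change of $\oo$ in at most three rounds increases $\Phi$ by more than $\varepsilon+\gamma\leq2\gamma$. In particular, $\oo$ is $2\gamma$-stable. A replacement that lowers $\Phi$ by at most $2\ell^2\gamma$ is $\eta$-stable, because $2\gamma+2\ell^2\gamma\leq\eta$. This gives the first of two facts.
\begin{enumerate}[label=(\Alph*),leftmargin=*,itemsep=3pt]
\item If $v_r(c)\geq p_r-2\ell^2\gamma$ and $\oo^{r\leftarrow c}$ is not flat, then $\oo^{r\leftarrow c}$ is $\eta$-stable and has a violated level.
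\item If $1\leq\lambda<\ell$, there are no candidates $y_1,\ldots,y_\ell$ with $\sum_rv_r(y_r)\geq n$ such that at least $\lambda$ of the replacements $\oo^{r\leftarrow y_r}$ lower the minimum satisfaction and at most $\lambda+1$ raise it.
\end{enumerate}
To see~(B), note that the changes in $\Phi$ would have nonnegative sum by \eqref{eq:prices}. The changes in $\Theta$ would therefore sum to at least
\[
\lambda\cdot\frac{\gamma}{\lambda(\lambda+1)}-(\lambda+1)\cdot\frac{\gamma}{(\lambda+1)(\lambda+2)}
=\frac{\gamma}{(\lambda+1)(\lambda+2)}
\geq\frac{\gamma}{2\ell^2}=\ell\varepsilon,
\]
and Step~2 would not have stopped. We also use that two fractions with denominators at most $\ell$ are equal whenever they differ by less than $1/\ell^2$.

\emph{No level is violated.}
Suppose otherwise, and apply Lemma~\ref{lem:violated} to $\oo$ with $\alpha=2\gamma$. Then $1\leq\lambda<\ell$. If the comparison candidate $c_r$ is not lifting, put $y_r=c_r$.

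If $c_r$ is lifting, part~(iii) of the lemma shows that $\oo'=\oo^{r\leftarrow c_r}$ is not flat, since its price in round $r$ is $v_r(c_r)$. By part~(i) and~(A), the outcome $\oo'$ is $\eta$-stable and has a violated level. Let $y_r$ be its comparison candidate in round $r$, and apply Lemma~\ref{lem:violated} to $\oo'$. By part~(ii), no approver of $c_r$ approves $y_r$, so $y_r$ is not lifting. By part~(i), $|v_r(y_r)-v_r(c_r)|\leq\ell\eta<1/\ell^2$. Both values have denominator at most $\ell$, so they are equal.

We obtain $\sum_rv_r(y_r)=\sum_rv_r(c_r)=n$, and no $y_r$ is lifting. By \eqref{eq:lifting}, at least $\lambda$ of these replacements lower the minimum and none raises it. This contradicts~(B).

\emph{No pair blocks.}
Suppose that $(S,T)$ blocks $\oo$, and apply Lemmas~\ref{lem:blocked} and~\ref{lem:not-flat} with $\alpha=2\gamma$. Again $1\leq\lambda<\ell$, because $z=0$ and the members of $S$ can improve. Let $J$ be a set of exactly $\ell-q$ rounds provided by Lemma~\ref{lem:not-flat}.

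For $r\in J$, take a proposed candidate $c$ for which $\oo'=\oo^{r\leftarrow c}$ is not flat. By Lemma~\ref{lem:blocked}(i) and~(A), the outcome $\oo'$ is $\eta$-stable and has a violated level. Let $y_r$ be its comparison candidate in round $r$. Lemma~\ref{lem:violated}(i) at $\oo'$ and Lemma~\ref{lem:blocked} at $\oo$ give
\[
\Bigl|v_r(y_r)-\frac n\ell\Bigr|
\leq|v_r(y_r)-v_r(c)|+|v_r(c)-p_r|+\Bigl|p_r-\frac n\ell\Bigr|
\leq\ell\eta+4\ell^2\gamma<\frac1{\ell^2}.
\]
Since $v_r(y_r)$ has denominator at most $\ell$, it equals $n/\ell$. Lemma~\ref{lem:violated}(iii) at $\oo'$ now shows that $y_r$ is not lifting.

The remaining rounds form a $q$-element set $R=[\ell]\setminus J$. On these rounds, put $y_r=x^R_r$. By Lemma~\ref{lem:blocked},
\[
\sum_{r=1}^{\ell}v_r(y_r)=(\ell-q)\frac n\ell+|S|=n.
\]
Fix a voter $i$ with $u_i=\lambda$. In each of the $\lambda$ rounds in which she approves $o_r$, the replacement by $y_r$ lowers the minimum. For $r\in J$ this follows from \eqref{eq:lifting}, and for $r\in R$ it holds because she does not approve both $o_r$ and $x^R_r$. A replacement can raise the minimum only if $r\in R$ and $i$ approves $x^R_r$. By Lemma~\ref{lem:blocked}(ii), there are at most $\lambda+1$ such rounds. This contradicts~(B).
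\end{proof}

\subsection{Average Satisfaction and Running Time}

\begin{proof}[Proof of the remaining claims in Theorem~\ref{thm:core}]
The output $\oo^*$ is $\eta$-stable and has no violated level. Take all quantities at $\oo^*$, and write $w_i=\sat_i(\xx)$ and $\theta=\sum_{i\in S}w_i(u_i+1)/w$. Suppose that \eqref{eq:average} fails, so that $\theta\leq w/n\leq\ell$.

If all $i\in S$ with $w_i>0$ have the same satisfaction, then $\theta\in[\ell]$ and these voters belong to $U_\theta$. Hence $h(U_\theta)\geq w\geq n\theta$, and the level $\theta$ is violated. Otherwise, one of these voters has $|u_i+1-\theta|\geq1/2$, and
\[
\sum_{r=1}^{\ell}v_r(x_r)
\geq\sum_{i\in S}\frac{w_i}{u_i+1}
=\frac w\theta+\sum_{i\in S}\frac{w_i(u_i+1-\theta)^2}{(u_i+1)\theta^2}
\geq n+\frac1{8\ell^3}.
\]
But stability and \eqref{eq:prices} bound the left-hand side by $n+\ell\eta=n+1/(16\ell^4)$. Both cases are impossible, which proves \eqref{eq:average}.

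For the running time, $\Theta$ lies in $[0,nH_\ell+1]$ and $\varepsilon=1/(128\ell^{10})$. Step~2 therefore makes $O(n\ell^{10}\log(\ell+1))$ changes. Each scan evaluates $O(m^3\ell^3)$ outcomes in $O(n)$ time apiece. Step~3 tests $m\ell$ outcomes, each in $O(nm^2\ell^2)$ time. The stated bound follows.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The one-unit exception in FJR+ is not needed for efficient computation, even if the outcome must also lie in the core. In both results, the useful information comes from a neighbouring outcome. If that outcome fails exact FJR+, its comparison candidates have values that can be compared exactly, although the search itself only reaches an approximate optimum.

One stronger statement remains open. Consider the condition
\begin{equation}
\sum_{i\in N}\frac{\sat_i(\xx)}{\sat_i(\oo)+1}<n
\quad\text{for every outcome }\xx,
\label{eq:open}
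\end{equation}
which for static preferences is the bounded PAV improvement property of \citet{golz2026}. It implies \eqref{eq:average}, and hence exact FJR+, by convexity, and it implies the core by averaging over a blocking group's proposals. The tie-breaking argument of \citet[Proposition~5.4]{teh2026temporal} shows that a PAV maximizer with the smallest minimum satisfaction meets it. We do not know whether \eqref{eq:open} can be attained in polynomial time. Our method does not settle this, because the candidates witnessing a violation may have approvers at many satisfaction levels, so that their values need not have small denominators.

Two further questions concern efficiency. We have not optimized the exponent in Theorem~\ref{thm:core}, and it would be useful to reach the core at a cost close to that of the two-step rule. Also, the core excludes changes that benefit every voter strictly, but not all Pareto improvements. In multiwinner voting, combining Pareto efficiency with even justified representation is NP-hard \citep{dong2026}, so approximate forms of Pareto efficiency seem the natural target here.

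\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2017)]{aziz2017}
Haris Aziz, Markus Brill, Vincent Conitzer, Edith Elkind, Rupert Freeman, and Toby Walsh.
\newblock Justified representation in approval-based committee voting.
\newblock \emph{Social Choice and Welfare}, 48:461--485, 2017.

\bibitem[Aziz et~al.(2018)]{aziz2018}
Haris Aziz, Edith Elkind, Shenwei Huang, Martin Lackner, Luis S{\'a}nchez-Fern{\'a}ndez, and Piotr Skowron.
\newblock On the complexity of extended and proportional justified representation.
\newblock In \emph{Proceedings of the 32nd AAAI Conference on Artificial Intelligence}, pages 902--909, 2018.

\bibitem[Becker et~al.(2026)]{becker2026}
Patrick Becker, Matthias Greger, and Dominik Peters.
\newblock Existence of the core in approval-based committee elections.
\newblock arXiv:2609.11912, 2026.

\bibitem[Brill et~al.(2024)]{brill2024}
Markus Brill, Paul G{\"o}lz, Dominik Peters, Ulrike Schmidt-Kraepelin, and Kai Wilker.
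\newblock Approval-based apportionment.
\newblock \emph{Mathematical Programming}, 203:77--105, 2024.

\bibitem[Brualdi(1969)]{brualdi1969}
Richard~A. Brualdi.
\newblock Comments on bases in dependence structures.
\newblock \emph{Bulletin of the Australian Mathematical Society}, 1(2):161--167, 1969.

\bibitem[Bulteau et~al.(2021)]{bulteau2021}
Laurent Bulteau, Noam Hazon, Rutvik Page, Ariel Rosenfeld, and Nimrod Talmon.
\newblock Justified representation for perpetual voting.
\newblock \emph{IEEE Access}, 9:96598--96612, 2021.

\bibitem[Chandak et~al.(2026)]{chandak2026}
Nikhil Chandak, Shashwat Goel, and Dominik Peters.
\newblock Proportional aggregation of preferences for sequential decision making.
\newblock \emph{Journal of Artificial Intelligence Research}, 85, 2026.

\bibitem[Dong(2026)]{dong2026}
Chris Dong.
\newblock Jointly satisfying Pareto optimality and justified representation is NP-hard in approval-based multiwinner voting.
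\newblock arXiv:2609.08357, 2026.

\bibitem[Fain et~al.(2018)]{fain2018}
Brandon Fain, Kamesh Munagala, and Nisarg Shah.
\newblock Fair allocation of indivisible public goods.
\newblock In \emph{Proceedings of the 19th ACM Conference on Economics and Computation}, 2018. arXiv:1805.03164.

\bibitem[G{\"o}lz and Yaghoubizade(2026)]{golz2026}
Paul G{\"o}lz and Hannane Yaghoubizade.
\newblock Approval-based apportionment: Like portioning, approximately like committee voting.
\newblock arXiv:2608.27605, 2026.

\bibitem[Lackner(2020)]{lackner2020}
Martin Lackner.
\newblock Perpetual voting: Fairness in long-term decision making.
\newblock In \emph{Proceedings of the 34th AAAI Conference on Artificial Intelligence}, pages 2103--2110, 2020.

\bibitem[Phillips et~al.(2026)]{phillips2026}
Bradley Phillips, Edith Elkind, Nicholas Teh, and Tomasz W{\k{a}}s.
\newblock Strengthening proportionality in temporal voting.
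\newblock In \emph{Proceedings of the 25th International Conference on Autonomous Agents and Multiagent Systems}, pages 3823--3832, 2026. Full version: arXiv:2505.22513.

\bibitem[Teh(2026)]{teh2026temporal}
Nicholas Teh.
\newblock Full justified representation in temporal voting: Efficient computation and verification.
\newblock arXiv:2609.35826, 2026.

\end{thebibliography}

\end{document}
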